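\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}\newcommand{\bG}{\mathbb G}
\newcommand{\bN}{\mathbb N}\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bo}{\mathbf 1}
\newcommand{\cB}{\mathcal B}\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}\newcommand{\wt}{\widetilde}
\newcommand{\M}{\mathrm M_\beta}
\newcommand{\oM}{\overline{\mathrm M}_\beta}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
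\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\dlog}{dlog}

\title{Weighted stable hyperplane arrangements via logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, over any base ring, of Alexeev's existence theorem
for the compact moduli space of weighted hyperplane arrangements.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main statement}

For every choice of weights, the moduli space of $n$ hyperplanes in
$\bP^{r-1}$ has a compactification by stable pairs. Alexeev constructed it in
\cite{Ale08}, extending two earlier cases:
\begin{enumerate}
\item $r=2$, which is due to Hassett \cite{Has03}, and
\item all weights equal to $1$, which is due to Hacking, Keel and Tevelev
  \cite{HKT06}.
\end{enumerate}
The purpose of this paper is to give a simpler proof of his existence theorem.

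Fix a \emph{weight} $\beta=(b_1,\dots,b_n)\in\bQ^n$ with $0<b_i\le1$ and
$|\beta|=\sum b_i>r$. Let $X$ be a connected, reduced, equidimensional
projective scheme over an algebraically closed field, with Weil divisors $B_i$.
The pair $(X,B=\sum b_iB_i)$ is \emph{stable} if:
\begin{enumerate}
\item (singularities) it is semi log canonical \cite[5.10]{Kol13}. This means
  that $X$ is $S_2$, has at worst double normal crossings in codimension $1$
  and is smooth at the generic points of $B$; that $K_X+B$ is $\bQ$-Cartier;
  and that the normalization, with the conductor added to the preimage of $B$,
  is log canonical (lc);
\item (positivity) $K_X+B$ is ample.
\end{enumerate}
For hyperplanes $H_i\subset\bP^{r-1}$, stability says that
$\sum_{i\in I}b_i\le\codim\bigcap_{i\in I}H_i$ whenever the intersection is
nonempty. Let $\M=\M(r,n)$ be the moduli space of these \emph{lc arrangements}.

\begin{theorem}[Existence, {\cite[Theorem 1.1]{Ale08}}]\label{thm:main}
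Over any commutative ring there are a projective scheme $\oM=\oM(r,n)$, a flat
projective morphism $f\colon\cX\to\oM$, and closed subschemes
$\cB_1,\dots,\cB_n\subset\cX$ flat over $\oM$, with the following properties.
\begin{enumerate}
\item In each geometric fiber, $X$ has dimension $r-1$, the $B_i$ are reduced
  Weil divisors, and $(X,\sum b_iB_i)$ is stable.
\item Two geometric points with isomorphic fibers $(X,B_1,\dots,B_n)$ are equal.
\item $\M$ is an open subscheme of $\oM$, in general not dense, and $f$
  restricts to its universal family.
\item Whenever $m>0$ and $m\beta$ is integral, the sheaf
  $\cO_\cX(m(K_\cX+\sum b_i\cB_i))$ is invertible, relatively ample and
  relatively base point free.
\end{enumerate}
\end{theorem}

As usual, the sheaf in (4) is the direct image of
$\omega_f^{\otimes m}(\sum mb_i\cB_i)$ from an open set on which $f$ is
Gorenstein and the $\cB_i$ are Cartier, and whose complement has codimension
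$\ge2$ in each fiber. By flatness, the homogeneous coordinate rings of $\cX$
and $\cB_i$ are locally free over $\oM$ in large degrees. So the family is
locally free in the terminology of \cite{Ale08}.

The proof in \cite{Ale08} starts from the moduli space of stable toric varieties
\cite{AB06} over a weighted grassmannian. It identifies GIT semistability and
stability with the lc and klt conditions, and uses this to build an auxiliary
model $\hat X\to X$ of each fiber. The singularities of $\hat X$ are found from
the theory of stable toric pairs \cite{Ale02} and from Stanley--Reisner theory,
and are then transferred to $X$. This construction, expanded in
\cite[Chapter~5]{Ale15}, is the one in current use; see \cite{GS24,FNWZ26}. The
general moduli theory of stable pairs \cite{Kol23} is much deeper, and it
requires characteristic~$0$.

We use none of these tools. Apart from textbook material, we quote two results:
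the existence of multigraded Hilbert schemes, and the Rado--Horn theorem of
linear algebra. The proof rests on three observations.
\begin{enumerate}
\item The family is obtained from a quotient of the Pl\"ucker ring by an
  \emph{exact} functor, which sees only the degrees lying over one polytope
  (Lemma~\ref{lem:window}). This gives flatness, reducedness and $S_2$.
\item The ample sheaf is generated by products of logarithmic forms. To identify
  it with $\cO(m(K+B))$ is a computation in codimension $1$. After that the lc
  property is automatic, because such forms have at most simple poles on every
  birational model. No local description of $X$ in higher codimension is needed.
\item The same forms are determined by their poles, and they recover the point
  of the moduli space.
\end{enumerate}

Much of the setting comes from earlier work. The polytope, the picture of it as
a ``window'', and the GIT quotient of the tautological bundle with its
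semistability criterion are from \cite{Ale08}. For $\beta=(1,\dots,1)$, the
paper \cite{HKT06} already has the multigraded Hilbert scheme, the results of
Section~\ref{sec:tiling}, and the identification of Pl\"ucker coordinates with
logarithmic forms, which it also uses for reconstruction. The description
\eqref{eq:contour} is Kapranov's visible contour \cite{Kap93}, and
\eqref{eq:slice} is a form of Lafforgue's transversality \cite{Laf03}. What we
add is Lemma~\ref{lem:window}, the treatment of the divisors and forms directly
on $X$ for all weights, and the proof of Theorem~\ref{thm:reconstruction}. The
further theorems of \cite{Ale08}, on changing the weight and on small weights,
are not treated here.

\begin{notations}
The case $r=1$ is trivial, so let $r\ge2$. We work over $\bZ$; the general case
follows by base change. A point of a scheme may have values in any field.

For $I\subset\{1,\dots,n\}$ put $e_I=\sum_{i\in I}e_i$, $x(I)=\sum_{i\in I}x_i$
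and $z_I=\prod_{i\in I}z_i$. Let $\bo=(1,\dots,1)$. The torus $T=\bG_m^n$ acts
on $\bA^n$ and on the grassmannian $G$ of $r$-planes in $\bA^n$. The Pl\"ucker
ring $S=\bigoplus S_\chi$ is graded by
$\Lambda=\{\chi\in\bZ^n: r\text{ divides }|\chi|\}$, where $p_J$ has degree
$e_J$. The character group of $T/\bG_m$ is
$\Lambda_0=\{\lambda\in\bZ^n:|\lambda|=0\}$. For a polytope $P$ in the
hyperplane $|x|=r$, let $\wt P$ be the monoid $\Lambda\cap\bR_{\ge0}P$.
\end{notations}

\section{Matroid polytopes and the window}

Let $V\in G(k)$ for a field $k$. The restrictions of the coordinates $z_i$ to $V$
form a matroid, with rank function $\rk$. Its bases are the sets $J$ with
$p_J(V)\ne0$, and $P_V$ denotes the convex hull of the corresponding $e_J$. If no
$z_i$ vanishes on $V$, we get hyperplanes $H_i\subset\bP V$. A \emph{parallel
class} $F$ is the set of all indices that give one hyperplane, which is then
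denoted $H_F$. We use the following classical facts.

\begin{theorem}\label{thm:matroid}
\begin{enumerate}
\item $P_V=\{x\in\bR^n_{\ge0}: |x|=r,\ x(I)\le\rk I\text{ for all }I\}$, and the
  monoid $\wt P_V$ is generated by the vertices of $P_V$.
\item The orbit closure $\overline{TV}$ is a normal toric variety with homogeneous
  coordinate ring $k[\wt P_V]$. Its orbits $TV'$ correspond to the faces
  $P_{V'}$ of $P_V$.
\item The affine span of $P_V$ is given by the equations $x(I)=\rk I$, where $I$
  runs over the connected components of the matroid.
\end{enumerate}
\end{theorem}

The Rado--Horn theorem \cite{Hor55,Edm65} states that a finite family of vectors
splits into $d$ independent subfamilies iff the size of every subfamily is at
most $d$ times its rank. Part (1) is this theorem for the family in which $z_i$
is repeated $\chi_i$ times; cf.\ \cite{Whi77}. Part (2) follows from (1). For (3)
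see \cite{FS05}.

\begin{definition}
The \emph{window} is the polytope $\Delta=\{x: 0\le x_i\le b_i,\ |x|=r\}$. Its
interior $\Delta^\circ$ is given by $0<x_i<b_i$. We write $\Delta^I$ for the
face on which $x_i=b_i$ for all $i\in I$.
\end{definition}

\begin{lemma}\label{lem:polytope}
\begin{enumerate}
\item If $m\beta$ is integral, so are the vertices of $m(P_V\cap\Delta)$.
\item Suppose that $P_V$ meets $\Delta^\circ$, and let $F$ be a parallel class.
  Then $P_V$ contains a point $x$ with $x_i=b_i/\max(1,\beta(F))$ for $i\in F$
  and $0<x_j<b_j$ for $j\notin F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A point $x$ of this polytope lies in the relative interior of a face
$mP_{V'}$ of $mP_V$. If $x_i\notin\bZ$, then by Theorem~\ref{thm:matroid}(3)
there is $j\ne i$ in the same component of the matroid of $V'$ with
$x_j\notin\bZ$. The points $x\pm\epsilon(e_i-e_j)$ remain in
$m(P_V\cap\Delta)$, so $x$ is not a vertex.

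(2) Choose $y\in\Delta^\circ$ in the relative interior of $P_V$, and write it as
a convex combination of all the bases with positive coefficients. In each basis
disjoint from $F$, exchange one element for an element of $F$. This gives
$y'\in P_V$ with $y'(F)=1$ and $y'_j\le y_j$ for $j\notin F$. Moreover $y'_j>0$,
since $j$ lies in a basis meeting $F$. The segment $[y,y']$ contains a point $x$
with $x(F)=\min(1,\beta(F))$. The elements of $F$ are interchangeable in bases,
so we may redistribute $x(F)$ among them in proportion to the $b_i$.
\end{proof}

\section{The moduli space and the family}

\begin{definition}
For a ring $A$, let $\oM(A)$ be the set of graded ideals $\fa\subset S_A$,
generated in degrees belonging to $\wt\Delta$, such that the quotient $R=S_A/\fa$
has $R_\chi$ locally free of rank $1$ for every $\chi\in\wt\Delta$. We put
$\cY=\Proj R\subset G_A$.
\end{definition}

\begin{lemma}
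The functor $\oM$ is represented by a projective scheme.
\end{lemma}
\begin{proof}
In a positively multigraded polynomial ring over any ring, the homogeneous ideals
whose quotients are locally free of prescribed rank in each degree are
parametrized by a projective scheme \cite[Theorem 1.1, Corollary 1.2]{HS04}. By
Gordan's lemma, $\bigoplus_{\chi\in\wt\Delta}S_\chi$ is a quotient of such a
polynomial ring. Prescribe rank $1$ on $\wt\Delta$. Then $\oM$ is cut out by two
conditions: the ideal contains the kernel of the presentation, and
$S_{\psi-\chi}\,\fa_\chi\subset\fa_\psi$ for $\chi,\psi\in\wt\Delta$. Both ask
that certain maps to the line bundles $R_\psi$ vanish, so both are closed.
\end{proof}

Let $U=\{(V,z):z\in V\}\subset G\times\bA^n$ be the tautological bundle. An
\emph{admissible monomial} of degree $m>0$ is a section of $\cO(m)$ on $U$ of the
form
\begin{equation}\label{eq:monomial}
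s=p_{J_1}\cdots p_{J_m}\,z^{m\beta-\chi},\qquad
m\beta\in\bZ^n,\quad \chi=e_{J_1}+\dots+e_{J_m}\in m\Delta .
\end{equation}
Its $T$-weight is $m\beta$, and we call $\chi/m\in\Delta$ its \emph{position}.
These monomials span a finitely generated graded ring; let $W$ be its $\Proj$.
Let $U^{ss}$ be the union of the affine sets $U_s=\{s\ne0\}$. Then
$W_s=\Spec\cO(U_s)^T$, so $q\colon U^{ss}\to W$ is a GIT quotient. Since $T$ is a
torus, taking invariants is exact and commutes with base change. Also $q$ is
surjective, it maps closed invariant subsets to closed subsets, and it preserves
their intersections.

Put $I(z)=\{i:z_i=0\}$. By Theorem~\ref{thm:matroid}(1), the positions of the
admissible monomials that do not vanish at $(V,z)$ are the rational points of
$P_V\cap\Delta^{I(z)}$. So $(V,z)\in U^{ss}$ iff this polytope is nonempty, and
then it depends only on $w=q(V,z)$. We write
\[
\Pi(w)=P_V\cap\Delta^{I(z)}.
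\]
This is a face of $P_V\cap\Delta$. Hence, by Lemma~\ref{lem:polytope}(1), for
\emph{every} $m$ with $m\beta$ integral the affine sets $W_s$ with $\deg s=m$
cover $W$. These monomials therefore generate an ample invertible sheaf $L_m$
on~$W$.

Let $U_i=U^{ss}\cap\{z_i=0\}$. The projection $\pi\colon U^{ss}\to G$ is smooth.
So is $U_i\to G$: if $(V,z)\in U_i$, then $P_V$ has a point with $x_i=b_i>0$, and
so $z_i|_V\ne0$. For an $S_A$-module $N$ graded by $\Lambda\cap\bN^n$, with
associated sheaf $\mathcal N$ on $G_A$, define sheaves on $W_A$ by
\[
\Phi(N)=(q_*\pi^*\mathcal N)^T,\qquad
\Phi_i(N)=\bigl(q_*(\pi^*\mathcal N|_{U_i})\bigr)^T .
\]

\begin{lemma}[Window lemma]\label{lem:window}
If a complex of such modules is exact in all degrees $\chi\in\wt\Delta$, then
$\Phi$ and $\Phi_i$ take it to an exact complex.
\end{lemma}
\begin{proof}
Both functors are exact, since $U^{ss}$ and $U_i$ are flat over $G$ and $q$ is
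affine. So it suffices to show that they kill any $N$ with $N_\chi=0$ for all
$\chi\in\wt\Delta$. Over $W_s$, where $\deg s=m$, their sections are sums of
fractions $\nu z^a/s^d$ with
\[
\nu\in N_\chi,\qquad a\in\bN^n,\qquad |\chi|=dmr,\qquad \chi+a=dm\beta .
\]
These conditions force $\chi\in dm\Delta$, so $\nu=0$.
\end{proof}

\begin{definition}
For $\fa\in\oM(A)$, the closed subschemes $\cB_i\subset\cX\subset W_A$ are defined
by $\cO_\cX=\Phi(R)$ and $\cO_{\cB_i}=\Phi_i(R)$. This commutes with base change,
so it gives a projective family $f$ over $\oM$.
\end{definition}

\begin{corollary}\label{cor:flat}
$\cX$ and the $\cB_i$ are flat over $\oM$.
\end{corollary}
\begin{proof}
Let $E\subset E'$ be $A$-modules. The map $R\otimes_AE\to R\otimes_AE'$ is
injective in the degrees $\chi\in\wt\Delta$. Since
$\Phi(R\otimes_AE)=\Phi(R)\otimes_AE$, the map
$\Phi(R)\otimes_AE\to\Phi(R)\otimes_AE'$ is injective. The same holds for $\Phi_i$.
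\end{proof}

\section{The tiling attached to an ideal}\label{sec:tiling}

Let $k$ be a field, $\fa\in\oM(k)$ and $Y=\Proj R$. Let $V\in Y$ and
$\chi\in\wt\Delta$. By Theorem~\ref{thm:matroid}(1), evaluation at $V$ is nonzero
on the line $R_\chi$ iff $\chi\in\wt P_V$. In particular,
\begin{equation}\label{eq:evaluation}
\fa_\chi=\{g\in S_\chi\otimes k: g(V)=0\}\qquad
\text{for }\chi\in\wt\Delta\cap\wt P_V .
\end{equation}

\begin{lemma}
The polytopes $P_V\cap\Delta$ for $V\in Y$, together with their faces, form a
polyhedral subdivision of $\Delta$.
\end{lemma}
\begin{proof}
They are finite in number. For $0\ne\chi\in\wt\Delta$, the algebra
$\bigoplus_dR_{d\chi}$ is finitely generated and infinite-dimensional. So some
$R_{d\chi}$ with $d>0$ is not nilpotent, and is nonzero at some $V\in Y$. Thus the
polytopes cover $\Delta$.

If $\chi,\psi\in\wt\Delta\cap\wt P_V$, evaluation at $V$ shows that
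$R_\chi R_\psi=R_{\chi+\psi}$. If also $\chi+\psi\in\wt P_{V'}$ for some
$V'\in Y$, it follows that $\chi,\psi\in\wt P_{V'}$. Hence
$P_V\cap P_{V'}\cap\Delta$ is a face of $P_V\cap\Delta$.
\end{proof}

We call a face of this subdivision a \emph{cell} if it meets $\Delta^\circ$.
Cells $P$ of codimension $0$ are \emph{tiles}, and cells $Q$ of codimension $1$
are \emph{walls}. Each wall lies in two tiles. Joining general points of
$\Delta^\circ$ near a given $x\in\Delta$ by a segment, we see:
\begin{equation}\label{eq:connected}
\text{the tiles containing $x$ are connected through walls containing $x$.}
\end{equation}
In the same way, all the tiles are connected through walls.

\begin{lemma}\label{lem:charts}
Let $A$ be a local ring with residue field $k$, let $\fa\in\oM(A)$, and let
$\Gamma$ be a cell for the closed fiber $Y\subset\cY$.
\begin{enumerate}
\item The points $V\in Y$ with $P_V\cap\Delta=\Gamma$ form one $T$-orbit. It has
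  dimension $\dim\Gamma$ and contains a $k$-point $V_\Gamma$.
\item If $\Gamma$ is a tile, respectively a wall, this orbit has an invariant open
  neighborhood in $\cY$ of the form
  \[
  \Spec A[y_1^{\pm1},\dots,y_{n-1}^{\pm1}],\quad\text{resp.}\quad
  \Spec A[y_1^{\pm1},\dots,y_{n-2}^{\pm1},u,v]/(uv-\tau).
  \]
  Here the weights of the $y_a$ (and $u$) form a basis of $\Lambda_0$, the weights
  of $u$ and $v$ are opposite, and $\tau$ lies in the maximal ideal of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a rational point $x$ in the relative interior of $\Gamma$, an element
$\chi\in\wt\Delta$ on the ray through $x$, and a generator $\sigma$ of $R_\chi$.
The functions of weight $\lambda\in\Lambda_0$ on the chart $\{\sigma\ne0\}$ form
the module $\varinjlim_dR_{\lambda+d\chi}$. As $x\in\Delta^\circ$, for $d\gg0$
both $\chi$ and $\lambda+d\chi$ lie in the cone over one tile. So the transition
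maps are eventually isomorphisms over $k$, hence over $A$, and the limit is free
on one generator $y_\lambda$.

Evaluation at the points of $Y$ shows that $y_\lambda y_\mu$ is a unit multiple
of $y_{\lambda+\mu}$ iff $\lambda$ and $\mu$ point from $x$ into a common tile.
This gives (2). The locus in (1) is cut out in the closed fiber of the chart by
the $y_\lambda$ with $\lambda$ not parallel to $\Gamma$. Its coordinate ring is
the group algebra of the lattice of the remaining $\lambda$, which gives (1).
\end{proof}

Let $Y_\Gamma=\overline{TV_\Gamma}$, and let $R^\Gamma$ be its homogeneous
coordinate ring. By Theorem~\ref{thm:matroid}(2), $Y_\Gamma$ is normal and contains
$Y_{\Gamma'}$ for every cell $\Gamma'\subset\Gamma$. Over $k$ and in a degree
$\chi\in\wt\Delta$, the map $R_\chi\to R^\Gamma_\chi$ is bijective if
$\chi\in\wt\Gamma$, and $R^\Gamma_\chi=0$ otherwise. By \eqref{eq:connected}, the
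complex
\begin{equation}\label{eq:complex}
0\to R\to\bigoplus_{\text{tiles }P}R^P\to\bigoplus_{\text{walls }Q}R^Q
\end{equation}
is therefore exact in these degrees. Its last map takes the difference of the two
restrictions to each wall.

\section{Components and divisors of the fibers}

Over any base, put $\cX^\circ=\cX\setminus\bigcup\cB_i$, and let
$\cY^\circ\subset\cY$ be the open set where $P_V$ meets $\Delta^\circ$. The ideal
of $\cB_i$ is generated by the admissible monomials divisible by $z_i$. So
$\cX^\circ$ is covered by the charts $W_s$ with $s$ divisible by all the $z_i$.
On such a chart $z\in T$, and the quotient map is $q(V,z)=z^{-1}V$. This identifies
\begin{equation}\label{eq:contour}
\cX^\circ=\{V\in\cY^\circ:\bo\in V\},\qquad L_m|_{\cX^\circ}=\cO(m).
\end{equation}
(If $\bo\in V$, all $x_i$ are positive on the relative interior of $P_V$. So $P_V$
meets $\Delta^\circ$ as soon as it has a point with all $x_i<b_i$.) For each
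$r$-element set $J$, scaling the coordinates outside $J$ gives an open immersion
\begin{equation}\label{eq:slice}
\bG_m^{n-r}\times\bigl(\cX^\circ\cap\{p_J\ne0\}\bigr)\hookrightarrow\cY^\circ .
\end{equation}
Indeed, if $p_J(V)\neq0$, there is a unique $z\in V$ with $z_j=1$ for $j\in J$.
The image of \eqref{eq:slice} is the open set where this $z$ lies in $T$, and the
inverse is $V\mapsto(z,z^{-1}V)$.

Now consider a fiber $(X,B_i)$ over a field $k$. For a cell $\Gamma$, define
$X_\Gamma\subset X$ by $\cO_{X_\Gamma}=\Phi(R^\Gamma)$. It is a torus quotient of
an open subset of a vector bundle over $Y_\Gamma$, so it is normal and
irreducible. It meets $X^\circ$, because no coordinate vanishes on $V_\Gamma$.
By \eqref{eq:slice} its dimension is $r-1-\codim\Gamma$. Its ideal in $X$ is
generated by the admissible monomials with position outside $\Gamma$. Thus, for
$w\in X$,
\begin{equation}\label{eq:membership}
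w\in X_\Gamma\iff\Pi(w)\subset\Gamma,\qquad\quad
w\in B_i\iff\Pi(w)\subset\Delta^{\{i\}}.
\end{equation}

For a tile $P$ and $V=V_P$, the formula $z\mapsto q(V,z)$ gives a rational map
\[
\phi_P\colon\bP V\dashrightarrow X_P,
\]
regular where $(V,z)\in U^{ss}$. By \eqref{eq:contour} and
Lemma~\ref{lem:charts}(2), it identifies $\bP V\setminus\bigcup H_i$ with the open
set $X_P^*=X^\circ\cap TV$.

\begin{lemma}\label{lem:boundary}
Let $P$ be a tile, $F$ a parallel class of $V_P$, and $i\in F$.
\begin{enumerate}
\item If $\beta(F)>1$, then $B_i\cap X_P=\emptyset$.
\item If $\beta(F)\le1$, then $\phi_P$ is regular at the generic point of $H_F$,
  and $B_i\cap X_P$ is the closure of its image $w_F$. One has
  $\Pi(w_F)=P\cap\Delta^F$, and $w_F\notin B_j$ for $j\notin F$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $B_i\cap X_P$ is the image of $U_i|_{Y_P}$, which is open in a vector
bundle over an open subset of $Y_P$. The $T$-translates of the generic point of
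$\{z_i=0\}\subset V_P$ are dense in that bundle. This point is semistable iff
$P\cap\Delta^F\ne\emptyset$. Since $x(F)\le1$ on $P$, we get (1).
Lemma~\ref{lem:polytope}(2) and \eqref{eq:membership} give (2).
\end{proof}

\begin{theorem}\label{thm:fibers}
\begin{enumerate}
\item $X$ is reduced, connected, $S_2$, and of pure dimension $r-1$. Its
  normalization is $\bigsqcup X_P$. It is normal outside $\bigcup X_Q$, and it
  has double normal crossings at the generic point of each $X_Q$.
\item Each $B_i$ is reduced and of pure codimension $1$. Each of its generic points
  is a point $w_F$ for some tile $P$, and then $\phi_P\colon\bP V_P\dashrightarrow X$
  is a local isomorphism at the generic point of $H_F$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The window lemma turns \eqref{eq:complex} into an exact sequence
\[
0\to\cO_X\to\bigoplus\cO_{X_P}\to\bigoplus\cO_{X_Q}.
\]
At a point of codimension $\ge2$ the middle term has depth $\ge2$, and its image
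in the last term has depth $\ge1$. So $X$ is $S_2$. It is connected because the
tiles are connected through walls. The normal crossings come from
Lemma~\ref{lem:charts}(2) and \eqref{eq:slice}. The other claims can be read off
the sequence.

(2) The window lemma embeds $\cO_{B_i}$ into the sheaf of reduced rings
$\bigoplus\Phi_i(R^P)$, so $B_i$ is reduced. Let $w$ be a generic point of $B_i$,
and put $F=\{j:w\in B_j\}$. Then $\Pi(w)$ is a face of the induced subdivision of
$\Delta^F$. So we can choose a tile $P\supset\Pi(w)$ with
$\dim(P\cap\Delta^F)=\dim\Delta^F$. Then $w\in X_P$, so $w$ is the generic point of
$B_i\cap X_P$. By Lemma~\ref{lem:boundary}, $F$ is a parallel class of $V_P$ and
$w=w_F$.

Let $j,l\notin F$. By Lemma~\ref{lem:polytope}(2), the vector $e_j-e_l$ is
parallel to $\Delta^F$, hence to $\Pi(w)=P\cap\Delta^F$. So for suitable $m$ it is
a difference of two lattice points of $m\Pi(w)$. The ratio of two corresponding
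monomials is a unit at $w$, and it pulls back to a nonzero constant times
$z_j/z_l$. These functions generate the function field of $H_F$. Hence the closure
of $w$ has dimension $r-2$.

Each $X_Q$ is irreducible of dimension $r-2$ and meets $X^\circ$, so $w\notin X_Q$.
Thus $\cO_{X,w}$ is a discrete valuation ring. It is dominated by the local ring of
$\bP V_P$ along $H_F$, which has the same fraction field, so the two are equal.
\end{proof}

\section{Logarithmic forms}

Let $\cY^*\subset\cY^\circ$ be the open set where $\dim P_V=n-1$, and let
$\cX^*=\cX^\circ\cap\cY^*$. The fibers of $\cX^*$ are the dense open sets
$\bigsqcup X_P^*$. By Lemma~\ref{lem:charts}(2), the vector fields of $T/\bG_m$
trivialize the relative tangent bundle of $\cY^*$. So each $\lambda\in\Lambda_0$
defines a relative $1$-form $\alpha_\lambda$, equal to $\dlog y$ for any unit $y$
of weight $\lambda$. For $J=\{j_1<\dots<j_r\}$, and for $s$ as in
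\eqref{eq:monomial}, put
\[
\omega_J=\bigwedge_{a=2}^r\alpha_{e_{j_1}-e_{j_a}}\Big|_{\cX^*},\qquad
\omega_s=\omega_{J_1}\otimes\dots\otimes\omega_{J_m}.
\]
Over a local ring $A$, lift $V_P$ to an $A$-point $V$ of the chart in
Lemma~\ref{lem:charts}(2), and define $\phi_P$ as before. A unit of weight
$\lambda$ pulls back under $\phi_P$ to a constant times $z^{-\lambda}$. So on
$\bP V$ we have
\begin{equation}\label{eq:forms}
\omega_J=\bigwedge_{a=2}^r\dlog\frac{z_{j_a}}{z_{j_1}}
        =p_J(V)\,\frac{\Omega}{z_J},\qquad
\omega_s=s(V,z)\,\frac{\Omega^{\otimes m}}{z^{m\beta}},
\end{equation}
where $\Omega$ generates $\omega_{\bP V/A}(r)$. Consequently $p_J\mapsto\omega_J$
and $s\mapsto\omega_s$ define isomorphisms $\cO(1)\simeq\omega_f$ and
$L_m\simeq\omega_f^{\otimes m}$ on $\cX^*$.

\begin{theorem}\label{thm:canonical}
Let $w\in\cX$ have codimension $\le1$ in its fiber. Near $w$, the morphism $f$ is
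Gorenstein, the $\cB_i$ are Cartier, and $s\mapsto\omega_s$ extends to an
isomorphism
\[
L_m\simeq\omega_f^{\otimes m}\Bigl(\sum mb_i\cB_i\Bigr).
\]
If $w\in\cX^\circ$, then $p_J\mapsto\omega_J$ extends to an isomorphism
$\cO(1)\simeq\omega_f$ near $w$.
\end{theorem}
\begin{proof}
We work over the local ring $A$ of $\oM$ at $f(w)$, and we may assume that
$w\notin\cX^*$.

Suppose first that $w\in\cX^\circ$. Then $w$ lies in the orbit of a wall. The chart
of this wall is a relative hypersurface, with dualizing sheaf generated by
\[
\theta=\dlog y_1\wedge\dots\wedge\dlog y_{n-2}\wedge\dlog u .
\]
Up to sign, $\theta$ is the product of the $\alpha_\lambda$ over any basis of
$\Lambda_0$. Choose $J$ with $p_J(w)\ne0$, and use the basis $e_{j_1}-e_j$,
$j\ne j_1$. Then the pullback of $\theta$ under \eqref{eq:slice} is
$\pm\,\omega_J\wedge\bigwedge_{j\notin J}\dlog t_j$, where the $t_j$ are the
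coordinates on $\bG_m^{n-r}$. So $\omega_J$ extends to a generator of $\omega_f$
at $w$, which proves both claims in this case.

Otherwise $w=w_F$ as in Theorem~\ref{thm:fibers}(2). Near the generic point of
$H_F$ in the closed fiber, $\phi_P$ is a morphism of flat $A$-schemes and a local
isomorphism on the closed fiber. So it is \'etale there. The inclusion
$H_i\subset\phi_P^{-1}\cB_i$ is there an equality on the closed fiber, hence an
equality, because $H_i$ is flat. The claim can now be checked on $\bP V$, where it
is \eqref{eq:forms}.
\end{proof}

Now let $k$ be algebraically closed. Let $D$ be a prime divisor on a normal variety
birational to $X_P$, with local equation $t$. If $g=t^cg_0$ with $g_0$ a unit along
$D$, then $\dlog g=c\,dt/t+dg_0/g_0$. So any wedge product of forms $\dlog g$ has
at most a simple pole along $D$. In particular,
\begin{equation}\label{eq:log}
\ord_D\omega_J\ge-1,\qquad \ord_D\omega_s\ge-\deg s .
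\end{equation}

\begin{lemma}\label{lem:nopole}
Suppose that the center $w$ of $D$ on $X$ lies on some $B_i$, but on no $B_j$ with
$j\in J$. Then $\omega_J$ has no pole along $D$.
\end{lemma}
\begin{proof}
Choose an admissible monomial $s$ with $s(w)\ne0$ that is divisible by $z_J$, and
let $m=\deg s$. The monomial $s'=s^mp_J^mz^{m\beta-me_J}$ is admissible and
divisible by $z_i$. So the function
$s'/s^{m+1}=\omega_J^{\otimes m}/\omega_s$ vanishes at $w$. Therefore
$m\ord_D\omega_J>\ord_D\omega_s\ge-m$.
\end{proof}

\section{Completing the proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} (Existence)]
Flatness is Corollary~\ref{cor:flat}.

(4) The open set $\cX^*$ is schematically dense, since $f$ is flat with reduced
fibers and $\cX^*$ is dense in each of them. So the isomorphisms of
Theorem~\ref{thm:canonical} glue over an open set whose complement has codimension
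$\ge2$ in every fiber. Since $f$ is flat with $S_2$ fibers, $L_m|_\cX$ is the
direct image of its restriction to this set, and this remains true after any base
change \cite[19.9.8]{EGA}. Thus the sheaf in (4) is $L_m|_\cX$, which is relatively
ample and generated by the admissible monomials.

(1) After Theorem~\ref{thm:fibers} and (4), only the lc condition is left. The
pullback of $\cO_X(m(K_X+B))$ to $X_P$ is generated by the forms $\omega_s$. If
$\omega_s$ is a generator at the center of a divisor $D$ over $X_P$, then the
discrepancy of $D$ is $\frac1m\ord_D\omega_s$. This is at least $-1$ by
\eqref{eq:log}.

(3) The maximum of $x(I)$ on $\Delta$ is $\min(\beta(I),r)$. So by
Theorem~\ref{thm:matroid}(1), $V$ defines an lc arrangement iff
$P_V\supset\Delta$. Let $G^{lc}\subset G$ be this open set. Choosing equations for
the hyperplanes of an lc arrangement embeds it in $\bP^{n-1}$, uniquely up to
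$T/\bG_m$. Thus $\M$ is the quotient of $G^{lc}$ by $T/\bG_m$, and its universal
family pulls back to $(\bP V,H_i)$.

Let $M'\subset\oM$ be the locus where $\Delta$ is the only tile. Choose elements
$\chi_a\in\wt\Delta$ on the rays through the vertices of $\Delta$. Then $M'$ is the
locus where $\bigotimes R_{\chi_a}\to R_{\sum\chi_a}$ is nonzero, so it is open. By
Lemma~\ref{lem:charts}(2), $\cY^\circ|_{M'}$ is a $T/\bG_m$-torsor over $M'$.

We claim that the projection $\cY^\circ|_{M'}\to G^{lc}$ is an isomorphism. Let
$V\in G^{lc}(A)$ and $\chi\in\wt\Delta$. By Theorem~\ref{thm:matroid}(1),
evaluation at $V$ maps $S_\chi\otimes A$ onto an invertible module. The kernels
generate an ideal $\fa\in M'(A)$ vanishing at $V$. It is the only such ideal,
because a surjection of invertible modules is an isomorphism. This proves the
claim, and so $M'=\M$.

For $V\in G^{lc}$ and $0\ne z\in V$ we have $\beta(I(z))\le\rk I(z)<r$. So
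$\Delta^{I(z)}\ne\emptyset$, and $(V,z)$ is semistable. Hence $z\mapsto q(V,z)$ is
a morphism $\phi\colon\bP V\to\cX$. On a geometric fiber it is birational onto a
normal variety, and it is finite since $\phi^*L_m=\cO(m(|\beta|-r))$. So it is an
isomorphism there, and it takes $H_i$ to $B_i$ by Lemma~\ref{lem:boundary}. By
flatness the same holds in families. Being $T$-invariant, $\phi$ descends to an
isomorphism of the two families over $\M$.

For $\beta=\bo$, the scheme $\oM$ is by definition that of \cite{HKT06}, where it
is shown to be reducible in general. So the irreducible set $\M$ need not be dense.

(2) is the next theorem.
\end{proof}

\begin{theorem}[Reconstruction]\label{thm:reconstruction}
Let $k$ be algebraically closed, and let $\fa,\fa'\in\oM(k)$. If there is an
isomorphism $\iota\colon X\to X'$ of their fibers with $\iota(B_i)=B_i'$ for all
$i$, then $\fa=\fa'$.
\end{theorem}
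\begin{proof}
The set $X_P^*$ consists of the points of $X_P$ lying on no $B_i$ and on no other
component. So $\iota$ maps each $X_P^*$ onto some $X'^*_{P'}$. Fix $J$, and put
$\eta=\iota^*\omega'_J$.

\emph{Step 1: $\eta$ is given by compatible linear forms.} Every unit on
$X_P^*=\bP V_P\setminus\bigcup H_i$ is a constant times some $z^\lambda$. By
\eqref{eq:forms}, $\eta$ is a wedge product of logarithmic differentials of units,
so on $X_P^*$ it is a linear combination of the $\omega_K$. Let $\ell_P$ be the
same combination of the $p_K$. By Theorem~\ref{thm:canonical}, applied to $X'$ and
to $X$, the form $\eta$ is a regular section of $\omega_X\simeq\cO(1)$ at the
generic point of each $X_Q$. So the linear forms of the two tiles containing $Q$
agree on $X^\circ\cap X_Q$. By \eqref{eq:connected} and \eqref{eq:membership},
$\ell_P$ and $\ell_{P_1}$ agree at every point of $X^\circ\cap X_P\cap X_{P_1}$,
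for any two tiles $P,P_1$.

\emph{Step 2: if $\eta$ has a pole along $H_F\subset\bP V_P$, then $F$ meets $J$.}
Suppose not, and take a counterexample $(P,F)$ with $|F|$ minimal. If
$\beta(F)\le1$, then by Lemma~\ref{lem:boundary} the center of $H_F$ lies on $B_i$
exactly for $i\in F$. This contradicts Lemma~\ref{lem:nopole} for $X'$. So
$\beta(F)>1$.

Put $V=V_P$. The map $z\mapsto z^{-1}V$ from $\bP V$ to $Y_P$ has Pl\"ucker
coordinates $\omega_K$. By \eqref{eq:forms}, $\omega_K$ has a simple pole along
$H_F$ if $K$ is a basis meeting $F$, and no pole otherwise. Let $V_0$ be the image
of a general $k$-point of $H_F$. Then
\[
\bo\in V_0,\qquad P_{V_0}=P_V\cap\{x(F)=1\},\qquad \ell_P(V_0)\ne0,
\]
the last because $\eta$ has a pole along $H_F$. By Lemma~\ref{lem:polytope}(2),
$P_{V_0}$ meets $\Delta^\circ$, so $V_0\in X^\circ$. The tiles containing the cell
$P_{V_0}\cap\Delta$ cover a neighborhood of a point of $\Delta^\circ$ with
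$x(F)=1$. So one of them, $P_1$, has points with $x(F)>1$. Thus $F$ has rank at
least $2$ in $V_1=V_{P_1}$. By Step~1, $\ell_{P_1}(V_0)\ne0$.

Write $\ell_{P_1}=\sum c_Kp_K$. Consider the $T$-invariant rational section
$g=\sum c_Kp_K/z_K$ of $\cO(1)$ on the normal variety $Z=U|_{Y_{P_1}\cap Y^\circ}$.
On the fiber $V_1$ it equals $\eta/\Omega$. Each basis of $V_0$ meets $F$ exactly
once, so $V_0$ is fixed when the coordinates in $F$ are scaled simultaneously. Hence
$V_0$ contains $z(t)=\bo+(t-1)e_F$, and
\[
g(V_0,z(t))=\ell_{P_1}(V_0)/t .
\]
So $g$ is not regular at $(V_0,z(0))$. By normality it has a pole along a prime
divisor through this point, which must be one of the subbundles
$\{z_i=0\}\subset Z$. By $T$-invariance, $\eta$ has a pole along
$H_i\subset\bP V_1$.

Let $F_1$ be the parallel class of $i$ in $V_1$. The coordinates in $F_1$ vanish on
this subbundle, hence at $z(0)$. So $F_1\subset F$, and $F_1\ne F$ because their
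ranks in $V_1$ differ. Then $(P_1,F_1)$ is a smaller counterexample, a
contradiction.

\emph{Step 3: conclusion.} The poles of $\eta$ on $\bP V_P$ are simple, so by
Step~2 the function $z_J\eta/\Omega$ is regular, hence constant. This holds for
every $J$. By \eqref{eq:forms}, for any two bases $J,K$ of $V'_{P'}$ the function
$\iota^*(z'_K/z'_J)$ is a constant multiple of $z_K/z_J$. The differences
$e_K-e_J$ generate $\Lambda_0$, by Theorem~\ref{thm:matroid}(1) and because $P'$
has dimension $n-1$. So $\iota$ acts on $\bP V_P\setminus\bigcup H_i$ as an element
of $T(k)$, and $V'_{P'}\in TV_P$. By \eqref{eq:evaluation}, $\fa_\chi=\fa'_\chi$
for $\chi\in\wt P$. The tiles cover $\Delta$, so $\fa=\fa'$.
\end{proof}

\begin{remark}
In the language of \cite{Ale08}, the weighted grassmannian is
$\Proj\bigoplus_{\chi\in\wt\Delta}S_\chi$, the stable toric variety is
$\Proj\bigoplus_{\chi\in\wt\Delta}R_\chi$, and $X$ is the intersection of the
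latter with $W$. Conversely, the open orbits of one of Alexeev's stable toric
varieties define an ideal by \eqref{eq:evaluation}; the kernels agree across walls,
hence everywhere by \eqref{eq:connected}. So we obtain all of his pairs, including
those outside the closure of $\M$. This comparison is not used above.
\end{remark}

\section{Two examples}

Both arrangements below are taken from \cite[Section 9]{Ale08}.

\begin{example}
Let $(r,n)=(2,4)$, and let $V$ be the arrangement whose only coincidence is
$H_1=H_2$. Then $P_V$ is the half $x_1+x_2\le1$ of the octahedron. If
$b_1+b_2\le1$, it contains the window, and $X=\bP^1$ with $B_1=B_2$.

For $\beta=\bo$ there is a second tile, $x_3+x_4\le1$. The class $F=\{1,2\}$ has
$\beta(F)>1$, and the point $H_F$ becomes the node of $X$. The form
$\omega_{13}=\dlog(z_3/z_1)$ has poles at $B_3$ and the node on the first
component, and at the node and $B_1$ on the second.
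\end{example}

\begin{example}
Let $(r,n)=(3,5)$ and $\beta=\bo$. Let $P$ be the tile of five lines for which
$H_1,H_2,H_5$ are concurrent and $H_3,H_4,H_5$ are concurrent. For $F=\{5\}$, the
polytope $\Pi(w_F)$ is the square $x_1+x_2=x_3+x_4=x_5=1$. The functions $z_1/z_2$
and $z_3/z_4$ are constant on $H_5$, so $\phi_P$ contracts $H_5$ to a point.

Thus $B_i\cap X_P$ need not be a divisor. This is why the tile has to be chosen in
the proof of Theorem~\ref{thm:fibers}(2), and why Lemma~\ref{lem:nopole} allows
exceptional divisors.
\end{example}

\end{document}
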